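\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Rd{\mathbb{R}^d}
\def\Sp{\mathbb{S}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\L{\mathcal{L}}
\def\Q{\mathcal{Q}}
\def\V{\mathcal{V}}
\def\x{\mathbf{x}}
\def\one{\mathbf{1}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}
\title[Convergence rate for arbitrary convex integrands]{The convergence rate of nonlocal energies with an arbitrary convex integrand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambolle, Novaga, and Pagliari computed the $\Gamma$-limit of the rate functionals
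in the Bourgain--Brezis--Mironescu formula for strongly convex integrands.
We obtain compactness and the full $\Gamma$-limit for $|t|^p$, $1<p<\infty$, with any kernel
of finite second moment. For an arbitrary convex integrand, in dimension $d\ge2$ and for a class
of kernels that includes the radial ones, we identify the $\Gamma$-limit at every smooth function.
For $|t|$ we also identify it at every set of class $C^2$, where it is a Willmore-type energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the nonlocal energies
\[
\F_h(u)\coloneqq\int_{\Rd}\int_{\Rd}K_h(y-x)\,f\Big(\frac{u(y)-u(x)}{|y-x|}\Big)\,dy\,dx
\]
and their local counterpart
\[
\F_0(u)\coloneqq\int_{\Rd}\int_{\Rd}K(z)\,f(\nabla u(x)\cdot\hat z)\,dz\,dx .
\]
In these formulas $f\colon\R\to[0,+\infty)$ is even and convex with $f(0)=0$,
$\hat z\coloneqq z/|z|$, and $K_h\coloneqq h^{-d}K(\cdot/h)$ for an even Borel function $K\ge0$ such that
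\begin{equation}\label{eq:K}
0<\int_{\Rd}K(z)(1+|z|^2)\,dz<+\infty .
\end{equation}
The convergence of $\F_h$ to $\F_0$ as $h\searrow0$ goes back to Bourgain, Brezis, and Mironescu \cite{BBM},
D\'avila \cite{Da}, and Ponce \cite{P}. Its speed is described by
\[
\E_h(u)\coloneqq\frac{\F_0(u)-\F_h(u)}{h^2}.
\]

Chambolle, Novaga, and Pagliari \cite{CNP} proved that, on functions vanishing outside a bounded set,
$\E_h$ is equicoercive in $H^1$ and $\Gamma$-converges to
\begin{equation}\label{eq:formal}
\frac1{24}\int_{\Rd}\int_{\Rd}K(z)|z|^2f''(\nabla u\cdot\hat z)\,|\nabla^2u\,\hat z\cdot\hat z|^2\,dz\,dx .
\end{equation}
They assume that $f\in C^2$ with $f''\ge\gamma>0$ and that $K$ is bounded away from zero on a thick annulus.
Their upper bound also requires that $u$ be Lipschitz or $f''$ be bounded.
They point out that the powers $|t|^p$ with $p\ge1$, $p\neq2$, are left out, and that $p=1$ leads to a geometric problem.

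For $p=1$ and $u=\chi_E$, $\E_h$ is the rescaled difference between the perimeter of $E$ and a nonlocal perimeter.
The closest result here is due to Muratov, Novaga, and Simon \cite{MNS}. In the plane and for the Yukawa kernel,
they show that this difference, plus a multiple of the perimeter, $\Gamma$-converges to the relaxed elastica functional.
Their proof works with boundary curves, and they leave the three-dimensional case open.
For the heat kernel, the expansion at a fixed regular set is computed in \cite{AMM}.
Related expansions for fractional kernels, whose limits are nonlocal, are studied in \cite{MS,CN,KS,KPT}.

In this paper we treat the whole range $p\geq1$, and in fact all convex integrands.
Theorem \ref{thm:p} concerns the case $f''(t)\ge\gamma|t|^{p-2}$ with $p>1$, and asks nothing of $K$ beyond \eqref{eq:K}.
It gives compactness in $W^{1,p}$ and the lower bound. It also gives the upper bound at every $u$ under a condition
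satisfied by all powers, and by all $f$ with $f''$ nondecreasing on $(0,+\infty)$.
It contains the main theorem of \cite{CNP}.

Theorem \ref{thm:gen}, the main result, holds in dimension $d\ge2$ for \emph{every} convex $f$,
under a mild condition on $K$ that all radial kernels satisfy.
It gives compactness in $L^1$, and shows that the $\Gamma$-limit at each smooth function is \eqref{eq:formal},
with $f''$ read as a measure. For $f(t)=|t|$ and $K$ radial, the $\Gamma$-limit at a set $E$ of class $C^2$ is
\begin{equation}\label{eq:W}
\mathcal W(E)\coloneqq\frac{|\Sp^{d-2}|}{12(d^2-1)|\Sp^{d-1}|}\Big(\int_{\Rd}K(z)|z|^2dz\Big)
\int_{\partial E}\big(H^2+2|\II|^2\big)\,d\H^{d-1},
\end{equation}
where $\II$ is the second fundamental form and $H$ its trace.
When $d=3$, $\mathcal W$ is a multiple of the Willmore energy plus a topological term.
The statement has the same form as the theorem of R\"oger and Sch\"atzle \cite{RS} on the phase-field approximation
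of the Willmore energy in dimensions $2$ and $3$, but it holds for all $d\ge2$.

Two questions are not settled here. Outside the setting of Theorem \ref{thm:p}, we do not determine the $\Gamma$-limit
at nonsmooth functions or sets; in particular, the planar theorem of \cite{MNS} is not a consequence of ours.
Within that setting, we have no upper bound at functions for which condition \eqref{eq:H} below fails.

The plan is as follows. In Section \ref{sec:dir} we write $\E_h$ as an integral of nonnegative terms that compare
$\nabla u$ with difference quotients. For sets, this is the boundary representation of \cite{MS,MNS}.
In Section \ref{sec:p} we prove Theorem \ref{thm:p} one direction at a time, using slicing and duality as in \cite{CNP}.
This method cannot work for $f(t)=|t|$, whose one-dimensional $\Gamma$-limit is zero (Remark \ref{rmk:d1}).
In Section \ref{sec:gen} we therefore integrate by parts in the \emph{direction} variable as well.
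In the limit this produces a transport equation for a measure on tangent lines; for a smooth boundary, it expresses
the invariance of the Liouville measure under the geodesic flow. From this equation we read off the curvature of the limit.
The argument takes the place of the locality theorem for the mean curvature of integral varifolds used in \cite{RS,S},
and it needs no integrality.

\section{Finite difference functionals along a direction}\label{sec:dir}
Let $\Omega$ be an open set with $\overline\Omega\subset B_R$, and let
\[
X\coloneqq\{u\in BV(\Rd):u=0\text{ a.e. outside }\Omega\}.
\]
We write $\Sp\coloneqq\Sp^{d-1}$, with surface measure $de$, and
$\kappa(e)\coloneqq\int_0^\infty K(se)s^{d+1}ds$. Thus
$\int K(z)|z|^2\varphi(\hat z)\,dz=\int_\Sp\kappa\varphi\,de$ for all $\varphi\geq0$.
Given $u\in X$ with $Du=\nabla u\,dx+D^su$, $e\in\Sp$, and $t\ne0$, we abbreviate
\[
v(x)\coloneqq e\cdot\nabla u(x),\qquad q_t(x)\coloneqq\frac{u(x+te)-u(x)}t .
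\]
Note that $q_{-t}(x+te)=q_t(x)$.

Let $\beta$ be the measure on $[0,+\infty)$ that equals $f''$ on $(0,+\infty)$ and has mass $f'(0^+)$ at $0$. Then
\[
f(t)=\int_{[0,\infty)}\big[(t-a)^++(-t-a)^+\big]\,d\beta(a).
\]
For $a\ge0$ and $\delta>0$ we set
\begin{gather*}
G^a_\delta(u,e)\coloneqq\int_{\Rd}(v-a)^+dx+(e\cdot D^su)^+(\Rd)-\int_{\Rd}(q_\delta-a)^+dx,\\
G_\delta(u,e)\coloneqq\int_{[0,\infty)}\big[G^a_\delta(u,e)+G^a_\delta(u,-e)\big]\,d\beta(a).
\end{gather*}
If $u^\eps$ are mollifications of $u$, Jensen's inequality and lower semicontinuity give
\begin{equation}\label{eq:moll}
\lim_{\eps\searrow0}G^a_\delta(u^\eps,e)=G^a_\delta(u,e),\qquad 0\le G^a_\delta(u^\eps,e)\le|Du|(\Rd).
\end{equation}
We take
\begin{equation}\label{eq:Eh}
\E_h(u)\coloneqq\frac1{h^2}\int_{\Rd}K(z)\,G_{h|z|}(u,\hat z)\,dz\in[0,+\infty]
\end{equation}
as the definition of $\E_h$ on $X$. It equals $(\F_0(u)-\F_h(u))/h^2$ whenever $\F_0(u)$ is finite,
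with the usual recession term in $\F_0$ for $D^su$.

If $f$ is superlinear, then $\E_h(u)<+\infty$ implies $u\in W^{1,1}(\Rd)$.
Indeed, in this case $\beta$ has infinite mass, while $G^a_\delta(u,e)\to(e\cdot D^su)^+(\Rd)$ as $a\to+\infty$.
Hence $e\cdot D^su=0$ for a set of directions of positive measure.
For $u\in X\cap W^{1,1}(\Rd)$, Tonelli's theorem gives
\begin{equation}\label{eq:jensen}
G_\delta(u,e)=\int_{\Rd}\Big[\fint_0^\delta f(v(x+te))\,dt-f(q_\delta(x))\Big]dx .
\end{equation}

\begin{lemma}[Representation of the energy]\label{lem:rep}
Let $u\in X\cap W^{1,1}(\Rd)$, and set
$B^a(y,y')\coloneqq(y-a)(\one_{y>a}-\one_{y'>a})\ge0$. Then
\begin{equation}\label{eq:rep}
G^a_\delta(u,e)=\frac1{2\delta}\int_0^\delta\int_{\Rd}\big[B^a(v,q_t)+B^a(v,q_{-t})\big]\,dx\,dt .
\end{equation}
In particular, $\delta\mapsto\delta G^a_\delta(u,e)$ is nondecreasing.
If $f\in C^1(\R)$, the same formula holds for $G_\delta$, with $B^a$ replaced by
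$B(y,y')\coloneqq f(y)-f(y')-f'(y')(y-y')$.
\end{lemma}
\begin{proof}
For a.e.\ $x$, the function $t\mapsto(u(x+te)-u(x)-at)^+$ is absolutely continuous on $[0,\delta]$,
with derivative $\one_{q_t(x)>a}(v(x+te)-a)$. Integrating in $t$ and $x$, and translating, we get
\[
\delta\int_{\Rd}(q_\delta-a)^+dx=\int_0^\delta\int_{\Rd}(v-a)\one_{q_{-t}>a}\,dx\,dt .
\]
The function $t\mapsto(u(x)-u(x-te)-at)^+$ gives the same identity with $q_t$ in place of $q_{-t}$.
The average of the two identities is \eqref{eq:rep}. The last assertion follows from
$B(y,y')=\int[B^a(y,y')+B^a(-y,-y')]\,d\beta(a)$.
\end{proof}

\section{$\Gamma$-limit for $p$-convex integrands}\label{sec:p}
In this section $d\ge1$, the kernel satisfies only \eqref{eq:K}, and for some $p\in(1,+\infty)$ and $\gamma>0$
\begin{equation}\label{eq:pconv}
f\in C^1(\R)\cap C^2(\R\setminus\{0\}),\qquad f''(t)\ge\gamma|t|^{p-2}\quad\text{for }t\neq0 .
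\end{equation}
The function $g(t)\coloneqq\int_0^t\sqrt{f''}$ is an increasing homeomorphism of $\R$.
For $u\in X\cap W^{1,1}(\Rd)$ we define
\begin{equation}\label{eq:E0p}
\E_0(u)\coloneqq\frac1{24}\int_\Sp\kappa(e)\,\big\|\partial_e\,g(\partial_eu)\big\|_{L^2(\Rd)}^2\,de .
\end{equation}
The norm is $+\infty$ unless $g(\partial_eu)$ and its distributional derivative along $e$ are in $L^2$.
On the rest of $X$ we put $\E_0\coloneqq+\infty$.
For $u\in W^{2,1}(\Rd)$, the chain rule on lines shows that \eqref{eq:E0p} equals \eqref{eq:formal},
with the integrand taken to be zero where $\nabla u\cdot\hat z=0$.
For the upper bound we use the condition
\begin{equation}\label{eq:H}
f(s)+f(t)-2f\Big(\frac{s+t}2\Big)\le C\,|g(t)-g(s)|^2 .
\end{equation}

\begin{thm}\label{thm:p}
Assume \eqref{eq:K} and \eqref{eq:pconv}.
\begin{enumerate}
\item If $h_n\searrow0$, $u_n\in X$, and $\E_{h_n}(u_n)\le M$, then a subsequence of $\{u_n\}$ converges in $W^{1,p}(\Rd)$.
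\item If $u_h,u\in X$ and $u_h\to u$ in $L^1(\Rd)$, then $\E_0(u)\le\liminf_{h\searrow0}\E_h(u_h)$.
Moreover, if $p\le2$ and $\E_0(u)<+\infty$, then $u\in W^{2,p}(\Rd)$.
\item Let $u\in X$, and suppose that \eqref{eq:H} holds, with one constant $C$, for all real $s,t$ such that
$|s|,|t|\le\|\nabla u\|_{L^\infty}\in[0,+\infty]$. Then $\lim_{h\searrow0}\E_h(u)=\E_0(u)$.
\end{enumerate}
In particular, for $f(t)=|t|^p$ with $1<p<+\infty$, the family $\{\E_h\}$ converges pointwise on $X$,
and $\Gamma$-converges both in $L^1$ and in $W^{1,p}$, to
\[
\frac{p-1}{6p}\int_\Sp\kappa(e)\int_{\Rd}\Big|\partial_e\big(|\partial_eu|^{\frac p2-1}\partial_eu\big)\Big|^2dx\,de .
\]
\end{thm}

\begin{rmk}\label{rmk:H}
For $s<t$, the left-hand side of \eqref{eq:H} is $\int_s^t\min\{r-s,t-r\}f''(r)\,dr$.
So the condition survives when $f''$ is replaced by a comparable function, and it is stable under sums.
It holds on $\R$ for $|t|^p$: the ratio of the two sides is $0$-homogeneous, and extends continuously to the unit circle.
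It also holds on $\R$ when $f''$ is nondecreasing on $(0,+\infty)$, as for $e^{t^2}-1$, because then
$\min\{r-s,t-r\}\sqrt{f''(r)}\le g(t)-g(s)$.
Finally, it holds on any interval on which $f''$ lies between two positive constants.
This covers both upper bounds in \cite[Theorem 2]{CNP}.
\end{rmk}

\subsection{Pointwise limit and upper bound}
\begin{prop}\label{prop:pup}
Let $u$ be as in Theorem \ref{thm:p}(3), with $\E_0(u)<+\infty$. Then $\E_h(u)\to\E_0(u)$.
\end{prop}
\begin{proof}
Fix $e$ such that $\|\partial_eg(v)\|_{L^2}<+\infty$. On a.e.\ line parallel to $e$, the restriction $y$ of $v$ satisfies
$g(y)\in H^1(\R)$, so $y$ is continuous. Put
\[
j_\delta(t)\coloneqq\fint_t^{t+\delta}f(y)-f\Big(\fint_t^{t+\delta}y\Big).
\]
Let $[y_-,y_+]$ be the range of $y$ on $[t,t+\delta]$, and let $\ell$ be an affine function that agrees with $f$ at $y_\pm$.
On $[y_-,y_+]$ the function $\ell-f$ is concave and nonnegative, hence at most twice its value at the midpoint.
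By \eqref{eq:H},
\begin{equation}\label{eq:dom}
j_\delta(t)\le(\ell-f)\Big(\fint_t^{t+\delta}y\Big)\le C|g(y_+)-g(y_-)|^2\le C\delta^2\fint_t^{t+\delta}|g(y)'|^2 .
\end{equation}

At a.e.\ $t$ with $y(t)\ne0$ the function $y$ is differentiable, and Taylor's formula gives
$\delta^{-2}j_\delta(t)\to\frac1{24}f''(y(t))y'(t)^2=\frac1{24}|g(y)'(t)|^2$.
At a.e.\ $t$ with $y(t)=0$ we have $g(y)'(t)=0$, and $\delta^{-2}j_\delta(t)\to0$ by \eqref{eq:dom}.
The averages on the right of \eqref{eq:dom} converge in $L^1(\R)$. Therefore
$\delta^{-2}\int j_\delta\to\frac1{24}\int|g(y)'|^2$, and $\delta^{-2}\int j_\delta\le C\int|g(y)'|^2$ for all $\delta$.
By \eqref{eq:jensen} and \eqref{eq:Eh}, we conclude by dominated convergence with respect to the line and to $z$.
\end{proof}

\subsection{Lower bound and compactness}
\begin{lemma}[Compactness]\label{lem:pcpt}
Statement (1) of Theorem \ref{thm:p} holds.
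\end{lemma}
\begin{proof}
Let $V(t)\coloneqq|t|^{p/2-1}t$. By \eqref{eq:pconv} and homogeneity,
\[
B(y,y')=\int_y^{y'}(r-y)f''(r)\,dr\ge c\,|V(y)-V(y')|^2 .
\]
For $u\in X\cap W^{1,1}(\Rd)$ and $e\in\Sp$, set $\rho(t)\coloneqq\|V(v)(\cdot+te)-V(v)\|_{L^2}$. We have
\[
\rho(t)\le\|V(v)-V(q_{-t})\|_{L^2}+\|V(v)-V(q_t)\|_{L^2},
\]
so Lemma \ref{lem:rep} gives $\fint_0^\delta\rho^2\le CG_\delta(u,e)$.
Averaging the inequality $\rho(t)\le\rho(s)+\rho(|t-s|)$ over $s\in(0,\delta)$, we find $\rho^2\le CG_\delta(u,e)$ on $[0,\delta]$.
By subadditivity,
\begin{equation}\label{eq:transl}
\rho(t)^2\le C(t+\delta)^2\,\delta^{-2}G_\delta(u,e)\qquad\text{for all }t>0 .
\end{equation}

Choose $c>0$ such that $Y\coloneqq\{z:K(z)\ge c,\ c\le|z|\le1/c\}$ has positive measure.
Then $\int_Y|\xi\cdot\hat z|^pdz\ge c'|\xi|^p$ for some $c'>0$ and all $\xi\in\Rd$.
We apply \eqref{eq:transl} to $u_n$, with $e=\hat z$ and $\delta=h_n|z|$, and integrate over $Y$.
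For $t=2R$ we have $\rho(t)^2=2\|v\|_{L^p}^p$, so $\{u_n\}$ is bounded in $W^{1,p}$.
After extracting a subsequence, it converges in $L^p$.

Next, $|y-y'|^p\le C|V(y)-V(y')|^2$ if $p\ge2$, whereas
$|y-y'|\le C|V(y)-V(y')|(|y|+|y'|)^{1-p/2}$ if $p<2$.
Since $q_t$ is an average of translates of $v$, \eqref{eq:transl} and H\"older's inequality yield
\[
\int_Y\Big\|\partial_{\hat z}u_n-\frac{u_n(\cdot+t\hat z)-u_n}t\Big\|_{L^p}^p\,dz\le C(t+h_n)^{\min\{p,2\}} .
\]
Consequently,
\[
\|\nabla u_n-\nabla u_k\|_{L^p}\le C(t+h_n+h_k)^{\min\{1,2/p\}}+Ct^{-1}\|u_n-u_k\|_{L^p}.
\]
Letting $n,k\to\infty$ and then $t\searrow0$, we see that $\{\nabla u_n\}$ is a Cauchy sequence.
\end{proof}

\begin{prop}\label{prop:plow}
If $u_n,u\in X$, $u_n\to u$ in $W^{1,1}(\Rd)$, and $\delta_n\searrow0$, then for every $e\in\Sp$
\[
L\coloneqq\liminf_{n\to\infty}\delta_n^{-2}G_{\delta_n}(u_n,e)\ge\tfrac1{24}\|\partial_eg(\partial_eu)\|^2_{L^2}.
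\]
\end{prop}
\begin{proof}
Let $T(0)=0$, $T'\in C_c(\R\setminus\{0\})$, and $0\le T'\le\sqrt{f''}$. We claim that, uniformly in $y$ and $y'$,
\begin{equation}\label{eq:dualT}
\tau\big(T(y')-T(y)\big)-B(y,y')\le(1+o(1))\frac{\tau^2}2\qquad\text{as }\tau\to0 .
\end{equation}
By symmetry let $\tau>0$. We may then assume $y'>y$. The left-hand side is
$\int_y^{y'}[\tau T'(r)-(r-y)f''(r)]\,dr$.
This integrand is positive only if $r\in\operatorname{supp}T'$ and $r-y\le C\tau$,
and for such $r$ we have $f''(r)=(1+o(1))f''(y)$.
The claim follows from $\int_0^\infty(\tau\sqrt\lambda-s\lambda)^+ds=\tau^2/2$, valid for all $\lambda>0$.

Let $\varphi\in C_c^\infty(\Rd)$, and let $v^n,q^n_t$ be associated with $u_n$.
We use \eqref{eq:dualT} with $y=v^n$, $y'=q^n_{\pm t}$, and $\tau=\pm t\varphi$. For $0<t\le\delta_n$ this gives
\begin{multline*}
\int_{\Rd}\big[B(v^n,q^n_t)+B(v^n,q^n_{-t})\big]dx\\
\ge t\int_{\Rd}\big(\varphi-\varphi(\cdot+te)\big)T(q^n_t)\,dx-(1+o(1))t^2\int_{\Rd}\varphi^2dx .
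\end{multline*}
Since $q_t^n\to v$ in $L^1$ uniformly for $t\le\delta_n$, Lemma \ref{lem:rep} implies
$6L\ge-\int T(v)\partial_e\varphi-\int\varphi^2$.
Taking the supremum over $\varphi$, we get $\|\partial_eT(v)\|_{L^2}^2\le24L$.
Now let $T'$ increase to $\sqrt{f''}$. If $L$ is finite, the functions $T(v)$ are bounded in $L^2$ by Poincar\'e's inequality.
They converge to $g(v)$, and the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
To prove (2), take a sequence along which $\E_h(u_h)$ tends to its lower limit, which we may assume finite.
By Lemma \ref{lem:pcpt} it converges in $W^{1,p}$, and we apply Proposition \ref{prop:plow} and Fatou's lemma in \eqref{eq:Eh}.

Let $p\le2$ and $\E_0(u)<+\infty$. Then $g^{-1}$ is locally Lipschitz. For $e$ in a set of positive measure we have
$|v|^p\le Cg(v)^2\in L^1$ and $|\partial_ev|\le C|v|^{1-p/2}|\partial_eg(v)|$, whence $\partial_e^2u\in L^p$.
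The corresponding matrices $e\otimes e$ span the symmetric matrices, so $u\in W^{2,p}(\Rd)$.

Statement (3) is Proposition \ref{prop:pup} if $\E_0(u)<+\infty$, and follows from (2) otherwise.
The assertion on powers follows from Remark \ref{rmk:H}.
\end{proof}

\section{$\Gamma$-limit for arbitrary convex integrands}\label{sec:gen}
From now on $d\ge2$, and $f\not\equiv0$ is any even convex function with $f(0)=0$. Besides \eqref{eq:K}, we assume that
\begin{equation}\label{eq:K2}
\begin{gathered}
K(s\,\cdot)\text{ is lower semicontinuous on $\Sp$ for a.e.\ }s>0,\\
K\ge K_0\text{ for some radial }K_0\ge0\text{ with }\textstyle\int K_0>0 .
\end{gathered}
\end{equation}
This holds for all radial kernels, and for all lower semicontinuous kernels that are positive on some sphere centred at the origin.
For $u\in X\cap W^{2,1}(\Rd)$ we define
\begin{equation}\label{eq:E0}
\E_0(u)\coloneqq\frac1{12}\int_{[0,\infty)}\int_{\{|\nabla u|>a\}}\int_{\{e\in\Sp:\,e\cdot\nabla u=a\}}
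\frac{\kappa(e)\,|\nabla^2u\,e\cdot e|^2}{\sqrt{|\nabla u|^2-a^2}}\,d\H^{d-2}\,dx\,d\beta(a).
\end{equation}
When $f''$ is a function, this is \eqref{eq:formal}, by the coarea formula on $\Sp$.
When $f(t)=|t|$ and $K$ is radial, it is a multiple of $\int|\nabla u|(H^2+2|\II|^2)\,dx$,
where $H$ and $\II$ refer to the level sets of $u$.

\begin{thm}\label{thm:gen}
Let $d\ge2$, and let $f$ and $K$ be as above.
\begin{enumerate}
\item There is $C>0$ such that $|Du|(\Rd)\le C(1+\E_h(u))$ for all $u\in X$ and $h\le1$.
In particular, families with bounded energy are relatively compact in $L^1(\Rd)$.
\item If $u_h\in X$ and $u_h\to u\in X\cap W^{2,1}(\Rd)$ in $L^1(\Rd)$, then
\[
\E_0(u)\le\liminf_{h\searrow0}\E_h(u_h).
\]
\item For every $u\in C_c^\infty(\Omega)$ there are $u_h\in C_c^\infty(\Omega)$ such that $u_h\to u$ in $C^1$ and $\E_h(u_h)\to\E_0(u)$.
\item Let $f(t)=|t|$, let $K$ be radial, and let $E\subset\Omega$ be an open set with boundary of class $C^2$.
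If $u_h\in X$ and $u_h\to\chi_E$ in $L^1(\Rd)$, then
\[
\lim_{h\searrow0}\E_h(\chi_E)=\mathcal W(E)\le\liminf_{h\searrow0}\E_h(u_h).
\]
\end{enumerate}
\end{thm}

\subsection{Pointwise limit and upper bound}
If $f$ has a corner at $0$, the constant sequence need not be a recovery sequence.
For $u\in C_c^\infty(\Omega)$, consider
\[
Z\coloneqq\{\nabla u=0,\ \nabla^2u\ne0\}.
\]
Near each of its points, $Z$ is contained in a smooth hypersurface $S=\{\partial_iu=0\}$, with unit normal $n$.
The tangential derivatives of $\nabla u$ vanish $\H^{d-1}$-a.e.\ on $S\cap\{\nabla u=0\}$,
so $\nabla^2u=\Delta u\;n\otimes n$ a.e.\ on that set. We define the measure
\[
\sigma\coloneqq\frac{f'(0^+)}{12}\,|\Delta u|\Big(\int_\Sp\kappa(e)|e\cdot n|^3de\Big)\,\H^{d-1}\res Z .
\]
We choose the representative $f'(t)\coloneqq\int(\one_{t>a}-\one_{-t>a})\,d\beta(a)$.

\begin{prop}\label{prop:point}
For $u\in C_c^\infty(\Omega)$,
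\[
\lim_{h\searrow0}\E_h(u)=\J(u)\coloneqq-\frac1{24}\int_\Sp\kappa(e)\int_{\Rd}f'(\partial_eu)\,\partial_e^3u\,dx\,de=\E_0(u)+\sigma(Z).
\]
Moreover, statement (3) of Theorem \ref{thm:gen} holds.
\end{prop}
\begin{proof}
\emph{Step 1: the limit.}
Let $\bar v\coloneqq q_\delta(\cdot-\delta e/2)$. Then $\bar v=v+\frac{\delta^2}{24}\partial_e^2v+o(\delta^2)$ uniformly,
and $\|\bar v-v\|_{L^1}\le\frac{\delta^2}{24}\|\partial_e^2v\|_{L^1}$ for all $\delta$.
The function $f$ is locally Lipschitz and has countably many corners, and $\partial_e^2v=0$ a.e.\ on each level set of $v$.
Hence $\delta^{-2}G_\delta(u,e)=\delta^{-2}\int[f(v)-f(\bar v)]$ is uniformly bounded and tends to $-\frac1{24}\int f'(v)\partial_e^2v$.
This proves that $\E_h(u)\to\J(u)$.

\emph{Step 2: its value.}
Integrating over the components of $\{v>a\}$ on each line parallel to $e$, and using the area formula, we find
\[
-\int_{\{v>a\}}\partial_e^2v\,dx=\int_{e^\perp}\sum_{\{v=a\}}|\partial_ev|\,d\H^{d-1}
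=\int_{\{v=a,\ \partial_ev\ne0\}}\frac{|\partial_ev|^2}{|\nabla v|}\,d\H^{d-1}.
\]
The integral of this quantity against $\frac1{12}\kappa(e)\,de\,d\beta(a)$ is $\J(u)$.
We split the last domain according to whether $\nabla u\ne ae$ or $\nabla u=ae$.

The pairs $(x,e)$ of the first kind form a smooth hypersurface of $\Rd\times\Sp$, on which neither $\nabla_xv$ nor $\nabla_ev$ vanishes.
The coarea formula for its two projections turns $|\nabla_xv|^{-1}d\H^{d-1}(x)\,de$ into $|\nabla_ev|^{-1}d\H^{d-2}(e)\,dx$.
As $|\nabla_ev|^2=|\nabla u|^2-a^2$, these pairs contribute $\E_0(u)$.

For $a>0$, the sets $\{\nabla u=ae,\ \partial_ev\ne0\}$, $e\in\Sp$, are disjoint subsets of the smooth hypersurface
$\{|\nabla u|=a,\ \nabla|\nabla u|^2\ne0\}$. So all but countably many are $\H^{d-1}$-negligible.
For $a=0$ they are subsets of $Z$, on which $|\partial_ev|^2/|\nabla v|=|\Delta u||e\cdot n|^3$ a.e.
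They contribute $\sigma(Z)$, which is therefore finite.

\emph{Step 3: removal of $\sigma$.}
Let $S$ be one of the hypersurfaces above, in an open set $O\subset\Omega$, and let $r$ be the signed distance from $S$.
Let $\zeta\in C_c^\infty(O;[0,1])$. Choose $b\in C_c^\infty((-1,1))$ with $b''(0)=1$ and $b'(\tau)/\tau<1$ for $\tau\ne0$;
for instance, $\tau^2/2$ times an even bump function that equals $1$ only at $0$ and is nonincreasing on $(0,1)$. Put
\[
u_\eps\coloneqq u-\eps^2\,\zeta\,\Delta u\;b(r/\eps).
\]
Then $u_\eps\to u$ in $C^1$, and $u_\eps=u$ outside a layer of volume $O(\eps)$.
At the point $x+\eps\tau n(x)$ of the layer, where $x\in S$, we have
\begin{align*}
\partial_eu_\eps&=e\cdot\nabla u+\eps\big[\tau\,\nabla^2u\,n\cdot e-\zeta\Delta u\,b'(\tau)\,e\cdot n\big]+O(\eps^2),\\
\partial_e^3u_\eps&=-\eps^{-1}\zeta\Delta u\,b'''(\tau)(e\cdot n)^3+O(1),
\end{align*}
with the right-hand sides evaluated at $x$. It follows that
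\[
\J(u_\eps)-\J(u)=\frac1{24}\int_S\int_\Sp\kappa(e)\,\zeta\Delta u\,(e\cdot n)^3
\int_{-1}^1f'(\partial_eu_\eps)\,b'''(\tau)\,d\tau\,de\,d\H^{d-1}+O(\eps).
\]
If $\nabla u(x)\neq0$, then $f'$ is continuous at $e\cdot\nabla u(x)$ for a.e.\ $e$, and the innermost integral tends to $0$.
At a.e.\ $x$ with $\nabla u(x)=0$, the square bracket above equals $\Delta u\,(e\cdot n)(\tau-\zeta b'(\tau))$.
Unless $\Delta u\,e\cdot n=0$, the innermost integral then tends to
\[
f'(0^+)\sgn(\Delta u\,e\cdot n)\int_{-1}^1\sgn(\tau)\,b'''(\tau)\,d\tau=-2f'(0^+)\sgn(\Delta u\,e\cdot n).
\]
By dominated convergence, $\J(u_\eps)\to\J(u)-\int\zeta\,d\sigma$.

By inner regularity, we can perform this modification with finitely many cut-offs $\zeta_j$ having disjoint supports,
and such that $\sum_j\int\zeta_j\,d\sigma$ is as close to $\sigma(Z)$ as we wish.
Step 1 and a diagonal argument now give statement (3).
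\end{proof}

\begin{prop}\label{prop:sets}
In the setting of Theorem \ref{thm:gen}(4), $\E_h(\chi_E)\to\mathcal W(E)$.
\end{prop}
\begin{proof}
Let $n$ be the outer normal. The divergence theorem, applied to mollifications of $\chi_E$, gives
\begin{align*}
\int_{\Rd}|\chi_E(x+\delta e)-\chi_E(x)|\,dx&=2\int_E\big[\chi_E(x)-\chi_E(x+\delta e)\big]dx\\
&=-2\int_0^\delta\int_{\partial E}\chi_E(x+te)\,e\cdot n\,d\H^{d-1}dt .
\end{align*}
Since $\int_{\partial E}e\cdot n=0$, we obtain, as in \cite{MS,MNS},
\[
G_\delta(\chi_E,e)=\frac2\delta\int_0^\delta\int_{\partial E}|e\cdot n|\,\big|\chi_E(x+te)-\one_{e\cdot n<0}\big|\,d\H^{d-1}dt .
\]
The set $E$ has inner and outer tangent balls of a fixed radius, so the integrand vanishes unless $|e\cdot n|\le Ct$.
Its integral over $\Sp$ is thus at most $Ct^2$.
Fix $x\in\partial E$, and write $e=\sqrt{1-t^2\tau^2}\,e'+t\tau n$, with $e'$ a unit tangent vector.
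The signed distance of $x+te$ from $\partial E$ is $t^2(\tau+\frac12\II(e',e')+o(1))$.
In the limit, the integrand is therefore supported where $\tau$ lies between $0$ and $-\frac12\II(e',e')$.
So its integral over $\Sp$ is $\frac{t^2}8\int\II(e',e')^2d\H^{d-2}(e')+o(t^2)$.
By dominated convergence, and because $\kappa$ is constant,
\begin{equation}\label{eq:W2}
\lim_{h\searrow0}\E_h(\chi_E)=\frac\kappa{12}\int_{\partial E}\int_{\Sp\cap n^\perp}\II(e,e)^2\,d\H^{d-2}d\H^{d-1}.
\end{equation}
The mean of $\II(e,e)^2$ over $\Sp\cap n^\perp$ is $(H^2+2|\II|^2)/(d^2-1)$, so the right-hand side is $\mathcal W(E)$.
\end{proof}

\subsection{Lower bound on the energy and compactness}
We fix $a\ge0$ and work with graphs in $\R^{d+1}$, whose points are denoted by $\x=(x,y)$.
To $e\in\Sp$ we associate the vector $\omega\coloneqq(e,a)$.
The symbols $\nabla_e$, $\dv_e$, $\Delta_e$ are the intrinsic operators on $\Sp$.
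On functions of $(\x,e)$, the symbol $\nabla$ is the gradient in $\x$.

For $\nu=(\nu',\nu_{d+1})\in\R^{d+1}$, let $m_\nu$ be the measure $|\nabla_e(\omega\cdot\nu)|\,\H^{d-2}$ restricted to
$\{e\in\Sp:\omega\cdot\nu=0,\ \nabla_e(\omega\cdot\nu)\ne0\}$.
It is uniformly distributed on a $(d-2)$-sphere, with total mass
$|\Sp^{d-2}||\nu'|(1-a^2\nu_{d+1}^2/|\nu'|^2)_+^{(d-1)/2}$, and it is zero if $\nu'=0$.
Thus $\nu\mapsto m_\nu$ is positively $1$-homogeneous and weakly continuous. In the sense of distributions on $\Sp$,
\begin{equation}\label{eq:lap}
\Delta_e(\omega\cdot\nu)^+=m_\nu-(d-1)(e\cdot\nu')\one_{\omega\cdot\nu>0}\,de .
\end{equation}

For $u\in C_c^\infty(B_R)$ and $t>0$, we define two measures on $\R^{d+1}\times\Sp$ by
\begin{align*}
\int\varphi\,dN_u&\coloneqq\int_\Sp\int_{\Rd}\varphi(x,u(x),e)\,(v-a)^+\,dx\,de,\\
\int\varphi\,dN_u^t&\coloneqq\frac1t\int_\Sp\int_{\{q_t>a\}}\int_{u(x)}^{u(x+te)-at}\varphi(x,y,e)\,dy\,dx\,de .
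\end{align*}
A \emph{tangent field} is a map $A\colon\R^{d+1}\times\Sp\to\Rd$ with $A(\x,e)\cdot e=0$. For smooth $A$ we set
\begin{align*}
\L A&\coloneqq\omega\cdot\nabla\dv_eA+2\dv_xA,\\
\L_tA(\x,e)&\coloneqq\frac{(\dv_eA)(\x+t\omega,e)-(\dv_eA)(\x,e)}t\\
&\qquad+(\dv_xA)(\x,e)+(\dv_xA)(\x+t\omega,e).
\end{align*}

\begin{lemma}[Lower bound on the energy]\label{lem:key}
Let $u\in C_c^\infty(B_R)$, and let $w\colon\Sp\to[0,+\infty)$ be Lipschitz.
Let $A$ be a smooth tangent field that vanishes for $e$ outside a compact subset of $\{w>0\}$. Then
\begin{equation}\label{eq:key}
\int_\Sp w\,G^a_\delta(u,e)\,de\ge\frac1{2\delta}\int_0^\delta t^2\Big[\int\L_tA\,dN_u^t-\Q_t\Big]dt,
\end{equation}
where $\Q_t$ satisfies both
\begin{gather}
\Q_t\le C(d)\,\|w\|_\infty\sup_{B_R\times\R\times\Sp}|A/w|^2\int_{\Rd}|\nabla u|\,dx,\label{eq:Q1}\\
\Q_t\le\int_{\Rd}\int_\Sp\frac{|A(x,u(x),e)|^2}{w(e)}\,dm_{(\nabla u(x),-1)}(e)\,dx+Ct\int_{\Rd}|\nabla u|\,dx .\label{eq:Q2}
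\end{gather}
In \eqref{eq:Q2}, $C$ depends only on $d$ and on the uniform and Lipschitz bounds of $w$ and $A/w$.
\end{lemma}
\begin{proof}
\emph{Step 1: an exact identity.} For $t\ne0$, consider the oriented integral
\[
\Psi_t(x,e)\coloneqq\one_{q_t>a}\int_{u(x)}^{u(x+te)-at}A(x,y,e)\,dy .
\]
The field $\Psi_t$ is Lipschitz, compactly supported, and tangent to $\Sp$.
Hence $(\dv_e-t\dv_x)\Psi_t$ has integral zero over $\Rd\times\Sp$.
Since $A\cdot(\nabla_e-t\nabla_x)[u(x+te)]=0$, the upper endpoint does not contribute to this divergence. Therefore
\begin{align*}
I_t&\coloneqq\int_\Sp\int_{\{q_t>a\}}A(x,u(x),e)\cdot\nabla u(x)\,dx\,de\\
&=-\frac1t\int_\Sp\int_{\{q_t>a\}}\int_{u(x)}^{u(x+te)-at}(\dv_eA-t\dv_xA)\,dy\,dx\,de .
\end{align*}
Now let $t>0$. The formula reads $I_t=-\int(\dv_eA-t\dv_xA)\,dN^t_u$.
Translating $\x$ by $t\omega$ in the formula for $I_{-t}$, we get
$I_{-t}=-\int(\dv_eA+t\dv_xA)(\x+t\omega,e)\,dN^t_u$. Thus
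\begin{equation}\label{eq:id}
I_t-I_{-t}=t\int\L_tA\,dN^t_u .
\end{equation}

\emph{Step 2: duality.} For every $\phi\in\R$ we have $(v-a+\phi)\one_{q>a}\le(v-a+\phi)^+$, that is,
\[
B^a(v,q)\ge(v-a)^+-(v-a+\phi)^++\phi\one_{q>a}.
\]
We add the inequalities for $(q_t,\phi)$ and $(q_{-t},-\phi)$, and obtain
\[
B^a(v,q_t)+B^a(v,q_{-t})\ge\phi\,(\one_{q_t>a}-\one_{q_{-t}>a})-(|\phi|-|v-a|)^+ .
\]
We choose $\phi=tA(x,u(x),e)\cdot\nabla u(x)/w(e)$, multiply by $w$, and integrate.
By \eqref{eq:rep} and \eqref{eq:id}, this gives \eqref{eq:key} with
\[
\Q_t\coloneqq\frac1{t^2}\int_{\Rd}\int_\Sp w\,\big(t\,b\,|\nabla_ev|-|v-a|\big)^+de\,dx,\qquad b\coloneqq\frac{|A(x,u(x),e)|}{w(e)} .
\]

\emph{Step 3: estimate of $\Q_t$.} Fix $x$ with $\xi\coloneqq\nabla u(x)\ne0$.
Write $e=\hat\xi\cos\theta+\eta\sin\theta$, with $\eta\perp\xi$ a unit vector, so that $de=\sin^{d-2}\theta\,d\theta\,d\eta$.
Let $\theta_0\coloneqq\arccos\min\{a/|\xi|,1\}$. Then $|\nabla_ev|=|\xi|\sin\theta$, and
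\[
|v-a|\ge|\xi|\,|\cos\theta-\cos\theta_0|\ge\tfrac12|\xi|\,|\theta-\theta_0|\,(\sin\theta+\sin\theta_0).
\]
With $\theta=\theta_0+t\tau$, the contribution of $x$ to $\Q_t$ is thus at most
\[
|\xi|\iint w\,\Big(b\sin\theta-\frac{|\tau|}2(\sin\theta+\sin\theta_0)\Big)^+\sin^{d-2}\theta\,d\tau\,d\eta .
\]
The integrand vanishes for $|\tau|>2\sup b$, which proves \eqref{eq:Q1}.
Replacing $\theta$ by $\theta_0$ in it, also in the arguments of $w$ and $b$, produces an error $O(t)|\xi|$.
Since $\int_\R(b-|\tau|)^+d\tau=b^2$, what remains is at most
$|\xi|\sin^{d-1}\theta_0\int(wb^2)|_{\theta=\theta_0}\,d\eta=\int wb^2\,dm_{(\xi,-1)}$.
This proves \eqref{eq:Q2}.
\end{proof}

\begin{lemma}[Compactness]\label{lem:BV}
For all $u\in X$ and $\delta>0$,
\[
|Du|(\Rd)\le C(d)\Big[\frac{R^2+\delta^2}{\delta^2}\int_\Sp G^a_\delta(u,e)\,de+aR^d\Big].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:moll} we may assume $u\in C_c^\infty(B_R)$. Put $\bar G_t\coloneqq\int_\Sp G^a_t(u,e)\,de$.
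We apply Lemma \ref{lem:key} with $w=1$ and $A=\lambda(x-(x\cdot e)e)$, where $\lambda>0$.
Here $\dv_xA=\lambda(d-1)$ and $\dv_eA=-\lambda(d-1)\,x\cdot e$, so $\L_tA=\lambda(d-1)$.
The mass of $N^t_u$ is
\[
\int_\Sp\int_{\Rd}(v-a)^+dx\,de-\bar G_t\ge c\int_{\Rd}|\nabla u|\,dx-CaR^d-\frac\delta t\bar G_\delta\qquad\text{for }t\le\delta .
\]
Therefore \eqref{eq:key} and \eqref{eq:Q1} give
\[
\frac{\bar G_\delta}{\delta^2}\ge(c\lambda-C\lambda^2R^2)\int_{\Rd}|\nabla u|\,dx-C\lambda aR^d-C\lambda\bar G_\delta ,
\]
with $c,C>0$ depending only on $d$. It suffices to take $\lambda=c/(2CR^2)$.
\end{proof}

We also need to compare $N^t_u$ with $N_u$.
Let $y(s)\coloneqq u(x+se)-as$, and let $\varphi\ge0$ be continuous. If $y(t)>y(0)$, then
\[
\int_{y(0)}^{y(t)}\varphi(x,y,e)\,dy\le\int_0^t\varphi(x,y(s),e)\,y'(s)^+\,ds .
\]
Integrating in $x$ and $e$, we see that $N^t_u$ is dominated by the average of the translates of $N_u$ by $-s\omega$, $0<s<t$.
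The difference of these two measures is nonnegative, and its marginal on $\Sp$ is $G_t^a(u,e)\,de$.
Hence, if $\varphi$ is Lipschitz and $|\varphi|\le Cw$, then for $t\le\delta$
\begin{equation}\label{eq:comp}
\Big|\int\varphi\,dN^t_u-\int\varphi\,dN_u\Big|\le C'\Big[\frac\delta t\int_\Sp w\,G^a_\delta(u,e)\,de+t\int_{\Rd}|\nabla u|\,dx\Big],
\end{equation}
where $C'$ does not depend on $u$, $t$, or $\delta$.

\subsection{Locality and proof of the main result}
Let $u\in X$, and let $\chi$ be the characteristic function of $\{(x,y):y<u(x)\}$.
A \emph{regular piece} of the graph of $u$ is a Borel set $\Sigma\subset\R^{d+1}$, together with a function $\Theta$
of class $C^2$ on an open neighbourhood of $\Sigma$, such that $\nabla\Theta\ne0$ and
\[
\Theta=0\ \text{on }\Sigma,\qquad D\chi\res\Sigma=\frac{\nabla\Theta}{|\nabla\Theta|}\,\H^d\res\Sigma .
\]
For such a piece we put
\[
F(\x,e)\coloneqq\omega\cdot\nabla\Theta(\x),\qquad T_\x\coloneqq\{e\in\Sp:F(\x,e)=0,\ \nabla_eF(\x,e)\ne0\},
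\]
and, given $w\colon\Sp\to[0,+\infty)$,
\[
\mathcal C^a_w(\Sigma)\coloneqq\int_\Sigma\int_{T_\x}w(e)\,\frac{|\nabla^2\Theta\,\omega\cdot\omega|^2}{|\nabla_eF|\,|\nabla\Theta|}\,d\H^{d-2}(e)\,d\H^d(\x).
\]

\begin{prop}\label{prop:low}
Let $u_n,u\in X$ satisfy $u_n\to u$ in $L^1(\Rd)$ and $\sup_n|Du_n|(\Rd)<+\infty$.
Let $\delta_n\searrow0$, and let $w\ge0$ be lower semicontinuous on $\Sp$.
Then, for any countable family $\{\Sigma_j\}$ of disjoint regular pieces of the graph of $u$,
\[
L\coloneqq\liminf_{n\to\infty}\frac1{\delta_n^2}\int_\Sp w\,G^a_{\delta_n}(u_n,e)\,de\ge\frac1{24}\sum_j\mathcal C^a_w(\Sigma_j).
\]
\end{prop}
\begin{proof}
By monotone approximation we may assume that $w$ is Lipschitz, and by \eqref{eq:moll} that $u_n\in C_c^\infty(B_R)$.
We may also assume that $L$ is a finite limit.

\emph{Step 1: the limit equation.}
Let $\V_n$ be the oriented varifold of the graph of $u_n$. This is the image of $\sqrt{1+|\nabla u_n|^2}\,dx$ under
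\[
x\mapsto\Big((x,u_n(x)),\ \frac{(\nabla u_n(x),-1)}{\sqrt{1+|\nabla u_n(x)|^2}}\Big)\in\R^{d+1}\times\Sp^d .
\]
The masses are locally bounded, so a subsequence converges weakly$^*$ to a measure $\mu\otimes\V_\x$,
where $\mu$ is a Radon measure on $\R^{d+1}$ and the $\V_\x$ are probability measures on $\Sp^d$. Define
\[
N_\x(e)\coloneqq\int(\omega\cdot\nu)^+d\V_\x(\nu),\qquad m_\x\coloneqq\int m_\nu\,d\V_\x(\nu),\qquad\bar\nu(\x)\coloneqq\int\nu\,d\V_\x(\nu),
\]
and let $N\coloneqq\mu\otimes N_\x\,de$ and $m\coloneqq\mu\otimes m_\x$.
Then $N_{u_n}\to N$ weakly$^*$ and $D\chi=\bar\nu\mu$. The functions $N_\x$ are $1$-Lipschitz.
By Jensen's inequality and \eqref{eq:lap},
\begin{equation}\label{eq:Nx}
N_\x\ge(\omega\cdot\bar\nu(\x))^+,\qquad\Delta_eN_\x=m_\x+\varrho_\x\,de\quad\text{with }|\varrho_\x|\le d-1 .
\end{equation}

Let $U\coloneqq\R^{d+1}\times\{w>0\}$, and let $A$ be a smooth tangent field with compact support in $U$.
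We have $\L_tA=\L A+O(t)$ uniformly, and $|\L A|\le Cw$. By \eqref{eq:comp}, for $t\le\delta_n$,
\[
\int\L_tA\,dN^t_{u_n}=\int\L A\,dN_{u_n}+O(t)+O(\delta_n^3/t).
\]
We divide \eqref{eq:key} by $\delta_n^2$ and let $n\to\infty$, using \eqref{eq:Q2} and the continuity of $\nu\mapsto m_\nu$. The result is
\[
6L\ge\int\L A\,dN-\int\frac{|A|^2}w\,dm .
\]
Optimizing over the multiples of $A$, we get $|\int\L A\,dN|^2\le24L\int|A|^2w^{-1}dm$.
By the Riesz representation theorem there is $J\colon U\to\Rd$ such that, for all $A$ as above,
\begin{equation}\label{eq:kin}
\int\L A\,dN=\int A\cdot J\,dm,\qquad\int_Uw|J|^2dm\le24L .
\end{equation}

Now fix one piece $(\Sigma,\Theta)$. All test functions below are supported where $\Theta$ is defined.
Let $\psi_\eps(r)\coloneqq\eps\arctan(r/\eps)$. As $\eps\searrow0$, $\psi_\eps\to0$ uniformly,
and $\psi_\eps'\to\one_{\{0\}}$ pointwise and boundedly.

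\emph{Step 2: a lower bound on $m$.}
Since $A$ is tangent, $\L A=\dv_e((\omega\cdot\nabla)A)+\dv_xA$. So the equation in \eqref{eq:kin} can be written as
\[
\iint\big[N_\x\dv_xA-\nabla_eN_\x\cdot(\omega\cdot\nabla)A\big]\,de\,d\mu=\int A\cdot J\,dm ,
\]
and in this form it extends to tangent fields of class $C^1_c(U)$.
We take $A=\psi_\eps(\Theta)A_0$ and note that $A_0\cdot\nabla_x\Theta=A_0\cdot\nabla_eF$. Letting $\eps\searrow0$, we find
\[
\int_{\{\Theta=0\}}\int_\Sp A_0\cdot\big(N_\x\nabla_eF-F\,\nabla_eN_\x\big)\,de\,d\mu=0
\]
for all tangent fields $A_0\in C^1_c(U)$.
Hence, for $\mu$-a.e.\ $\x\in\Sigma$, the quotient $N_\x/F(\x,\cdot)$ is locally constant on $\{w>0,\ F(\x,\cdot)\ne0\}$.
Near any point of $T_\x\cap\{w>0\}$ we thus have
\[
N_\x=c_+F^++c_-F^-
\]
with constants $c_\pm\ge0$. On $\Sigma$ we have $\bar\nu=|\bar\nu|\,\nabla\Theta/|\nabla\Theta|$ $\mu$-a.e.,
so the first relation in \eqref{eq:Nx} gives $c_+\ge|\bar\nu|/|\nabla\Theta|$.
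The second one shows that, near that point, $m_\x\res T_\x=(c_++c_-)|\nabla_eF|\,\H^{d-2}\res T_\x$.
Since $|\bar\nu|\mu=\H^d$ on $\Sigma$, we conclude that
\begin{equation}\label{eq:mlow}
m\ge\frac{|\nabla_eF|}{|\nabla\Theta|}\,(\H^d\res\Sigma)\otimes(\H^{d-2}\res T_\x)\qquad\text{on }U .
\end{equation}

\emph{Step 3: a lower bound on $|J|$.}
Let $\varphi\in C_c^\infty(U)$. From $\Delta_ee_i=-(d-1)e_i$ and the product rule,
\[
\L\nabla_e\varphi=\Delta_e(\omega\cdot\nabla\varphi)+(d-1)\,e\cdot\nabla_x\varphi .
\]
Therefore \eqref{eq:kin} with $A=\nabla_e\varphi$, together with \eqref{eq:Nx}, gives the transport equation
\[
\int\big(J\cdot\nabla_e\varphi-\omega\cdot\nabla\varphi\big)\,dm
=\iint\big[\varrho_\x\,\omega\cdot\nabla\varphi+(d-1)N_\x\,e\cdot\nabla_x\varphi\big]\,de\,d\mu .
\]
This extends to $\varphi\in C^1_c(U)$.
We take $\varphi=\psi_\eps(F)\varphi_0$, with $\varphi_0\in C^1_c(U\cap\{\nabla_eF\ne0\})$, and let $\eps\searrow0$.
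The right-hand side tends to zero, because each $T_\x$ is negligible for $de$.
The left-hand side tends to $\int_{\{F=0\}}\varphi_0\,(J\cdot\nabla_eF-\omega\cdot\nabla F)\,dm$.
As $\varphi_0$ is arbitrary,
\begin{equation}\label{eq:Jlow}
J\cdot\nabla_eF=\nabla^2\Theta\,\omega\cdot\omega\qquad m\text{-a.e.\ on }U\cap\{F=0,\ \nabla_eF\ne0\}.
\end{equation}

By \eqref{eq:mlow} and \eqref{eq:Jlow}, $\int_{U\cap(\Sigma\times\Sp)}w|J|^2dm\ge\mathcal C^a_w(\Sigma)$.
We sum over the pieces and use the bound in \eqref{eq:kin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Since $K$ is even, \eqref{eq:Eh} can be written as
\begin{equation}\label{eq:polar}
\E_h(u)=2\int_{[0,\infty)}\int_0^\infty s^{d+1}\Big[\frac1{(hs)^2}\int_\Sp K(se)\,G^a_{hs}(u,e)\,de\Big]ds\,d\beta(a).
\end{equation}
We bound $K$ from below by $K_0$, and restrict $a$ and $s$ to bounded intervals of positive measure for $\beta$ and for $K_0\,ds$, respectively.
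Then (1) follows from Lemma \ref{lem:BV}.
Statement (3) and the equality in (4) are contained in Propositions \ref{prop:point} and \ref{prop:sets}.

It remains to prove the lower bounds. Let $u_h\to u$ in $L^1$, and take a sequence $h_n\searrow0$ along which $\E_h(u_h)$ tends to
its lower limit, which we may assume finite. By (1), the total variations are bounded along this sequence.
We apply Fatou's lemma in \eqref{eq:polar}, and then Proposition \ref{prop:low} with $\delta_n=h_ns$ and $w=K(s\,\cdot)$.
Integrating in $s$, we obtain
\begin{equation}\label{eq:final}
\liminf_{h\searrow0}\E_h(u_h)\ge\frac1{12}\int_{[0,\infty)}\sum_j\mathcal C^a_\kappa(\Sigma_j)\,d\beta(a)
\end{equation}
for every countable family of disjoint regular pieces of the graph of $u$.

Let $u\in W^{2,1}(\Rd)$. By the Lusin-type theorem for Sobolev functions \cite[Section 3.10]{Z},
for every $\eps>0$ there is a $C^2$ function which agrees with $u$, together with its first and second derivatives,
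outside a set of measure less than $\eps$.
So almost all of $\Rd$ is covered by disjoint Borel sets $D_j$, on each of which $u$ agrees in this sense with some $\tilde u_j\in C^2(\Rd)$.
The measure $D\chi$ is the image of $(\nabla u,-1)\,dx$ under $x\mapsto(x,u(x))$.
Hence the graph $\Sigma_j$ of $\tilde u_j$ over $D_j$ is a regular piece, with $\Theta=\tilde u_j(x)-y$.
On it $d\H^d/|\nabla\Theta|=dx$, and $|\nabla_eF|^2=|\nabla u|^2-a^2$ on $T_\x$.
Thus the right-hand side of \eqref{eq:final} is \eqref{eq:E0}, which proves (2).

Finally, in the setting of (4), $\beta$ is the unit mass at $0$.
The cylinder $\partial E\times(0,1)$ is a regular piece of the graph of $\chi_E$,
with $\Theta(x,y)$ the signed distance of $x$ from $\partial E$, positive inside $E$.
The right-hand side of \eqref{eq:final} is then that of \eqref{eq:W2}, namely $\mathcal W(E)$.
\end{proof}

\begin{rmk}\label{rmk:d1}
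The assumption $d\ge2$ cannot be dropped. Let $d=1$ and $f(t)=|t|$, and let $u$ be a step function whose jumps are at least $\ell$ apart.
Then $G_\delta(u,\pm1)=0$ for $\delta<\ell$, so $\E_h(u)\le C\ell^{-2}\int_{\{|z|\geq\ell/h\}}K(z)z^2dz\to0$.
Since step functions are dense, the $\Gamma$-limit in $L^1$ vanishes identically.
\end{rmk}

\begin{rmk}
When $f'(0^+)>0$, the pointwise limit and the $\Gamma$-limit can differ even at smooth functions.
Indeed, $\sigma(Z)>0$ in Proposition \ref{prop:point} for a radial function whose profile has a nondegenerate maximum at a positive radius.
\end{rmk}

\begin{rmk}
For $f(t)=|t|$ and $K(z)=e^{-\alpha|z|}/(8\pi)$, $\F_h(\chi_E)$ is a Yukawa interaction between $E$ and its complement.
When $d=2$, formula \eqref{eq:W} becomes $(8\pi\alpha^4)^{-1}\int_{\partial E}H^2$, in agreement with the expansion in \cite{MNS}.
When $d=3$, Theorem \ref{thm:gen} gives compactness and the $\Gamma$-limit at sets of class $C^2$
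for the corresponding critical energy, among sets contained in a fixed bounded region.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AMM} L.~Angiuli, U.~Massari, and M.~Miranda Jr.,
\emph{Geometric properties of the heat content}, Manuscripta Math. \textbf{140} (2013), 497--529.
\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu,
\emph{Another look at Sobolev spaces}, Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.
\bibitem{CN} A.~Cesaroni and M.~Novaga,
\emph{Second-order asymptotics of the fractional perimeter as $s\to1$}, arXiv:2001.11415.
\bibitem{CNP} A.~Chambolle, M.~Novaga, and V.~Pagliari,
\emph{On the convergence rate of some nonlocal energies}, Nonlinear Anal. \textbf{200} (2020), 112016; arXiv:1907.06030.
\bibitem{Da} J.~D\'avila,
\emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations \textbf{15} (2002), 519--527.
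\bibitem{KS} H.~Kn\"upfer and W.~Shi,
\emph{Second order expansion for the nonlocal perimeter functional}, arXiv:2110.12378.
\bibitem{KPT} A.~Kubin, V.~Pagliari, and A.~Tribuzio,
\emph{Second-order asymptotics of fractional Gagliardo seminorms as $s\to1^-$ and convergence of the associated gradient flows}, arXiv:2410.17829.
\bibitem{MNS} C.~B.~Muratov, M.~Novaga, and T.~M.~Simon,
\emph{Euler's elastica functional as a large mass limit of a two-dimensional non-local isoperimetric problem}, arXiv:2508.18894.
\bibitem{MS} C.~B.~Muratov and T.~M.~Simon,
\emph{A nonlocal isoperimetric problem with dipolar repulsion}, Comm. Math. Phys. \textbf{372} (2019), 1059--1115.
\bibitem{P} A.~C.~Ponce,
\emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations \textbf{19} (2004), 229--255.
\bibitem{RS} M.~R\"oger and R.~Sch\"atzle,
\emph{On a modified conjecture of De Giorgi}, Math. Z. \textbf{254} (2006), 675--714.
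\bibitem{S} R.~Sch\"atzle,
\emph{Lower semicontinuity of the Willmore functional for currents}, J. Differential Geom. \textbf{81} (2009), 437--456.
\bibitem{Z} W.~P.~Ziemer,
\emph{Weakly Differentiable Functions}, Graduate Texts in Mathematics 120, Springer, 1989.
\end{thebibliography}

\end{document}
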